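\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{L-spaces and real taut foliations on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph manifold $Y$ with $b_1(Y)=0$ is the double branched cover of an arborescent link. We show that if $Y$ is not an L-space then, for each such link, $Y$ has a coorientable taut foliation that is invariant under the covering involution. This strengthens a theorem of Hanselman, Rasmussen, Rasmussen and Watson. The result extends to complex conjugation on rational homology sphere links of surface singularities with real points, and it fails for arbitrary involutions.
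\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is called an L-space when $\HFhat(Y;\bZ/2\bZ)$ has dimension $|H_1(Y;\bZ)|$, the least it can have. An L-space carries no coorientable taut foliation \cite{OSz,Bowden,KR}. The converse was proved for Seifert fibered spaces in \cite{LS,BGW}. For graph manifolds it is due to Hanselman, J.~Rasmussen, S.~Rasmussen and Watson \cite[Theorem 1]{HRRW}, who built on work of Boyer and Clay \cite{BC}; see also \cite{R}. As in \cite{HRRW}, graph manifolds are prime and orientable. Gabai had already treated the case $b_1>0$ \cite{Gabai1}, so the substance of the theorem lies in the case $b_1=0$.

A graph manifold with $b_1=0$ always has a symmetry: it is the double cover of $S^3$ branched along an arborescent link. We show that the foliation can be made to share this symmetry. Given an orientation-preserving involution $\tau$, call a coorientable foliation \emph{real} if $\tau$ takes leaves to leaves and reverses the coorientation.\footnote{The word is used in the same way for contact structures \cite{OS}. Our foliations are $C^0$ in the topological sense. After forgetting $\tau$, their leaves can be smoothed by \cite{Calegari}.}

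\begin{theorem}\label{main}
Let $Y$ be a closed graph manifold with $b_1(Y)=0$, presented in any way as the double branched cover of an arborescent link, and let $\tau$ be the covering involution. If $Y$ is not an L-space, then $(Y,\tau)$ admits a real taut foliation.
\end{theorem}

Mutant links give different involutions of the same manifold, and the theorem applies to each of them. Invariance is not a formal consequence of existence. For example, $\Sigma(2,3,7)$ is the double branched cover of both the $(-2,3,7)$ pretzel knot and the $(3,7)$ torus knot, and the second involution preserves no taut foliation. Other work on taut foliations of graph manifolds addresses their smoothness \cite{BC2} and their Euler classes \cite{Xie}. We know of no earlier equivariant result, beyond what is implicit in the constructions of Jankins and Neumann \cite{JN} for Seifert fibered spaces.

The equivalence with left-orderability in \cite[Theorem 2]{HRRW} has a similar refinement. Write $G(L)$ for the quotient of $\pi_1(S^3\setminus L)$ by the squares of the meridians.

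\begin{theorem}\label{equivalence}
Let $L$ be a prime arborescent link with nonzero determinant, and let $(Y,\tau)$ be its double branched cover. The following are equivalent:
\begin{itemize}
\item[(i)] $Y$ is not an L-space;
\item[(ii)] $(Y,\tau)$ admits a real taut foliation;
\item[(iii)] $G(L)$ acts on $\bR$ by homeomorphisms, with no global fixed point, so that every meridian reverses orientation.
\end{itemize}
\end{theorem}

An action as in (iii) by isometries is a nonconstant Fox coloring by real numbers, which exists only when the determinant vanishes. Thus Heegaard Floer homology decides the nonlinear version of the coloring problem for these links.

We will prove Theorem \ref{main} for a larger class of involutions. Let $P$ be a pair of pants, put $T_i=\partial_iP\times S^1$, and consider three kinds of \emph{blocks}.
\begin{itemize}
\item A \emph{real solid torus} is $D^2\times S^1$, with complex conjugation in both factors.
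\item A \emph{junction} is $P\times S^1$, with the product of a reflection of $S^1$ and the reflection of $P$ that preserves each boundary circle.
\item A \emph{fold} is formed in the same way from the reflection of $P$ that exchanges $\partial_1P$ and $\partial_2P$. Two copies of a manifold $B$, the \emph{wing}, are then attached to $T_1$ and $T_2$ and are exchanged by the involution. Here $B$ is a graph manifold with torus boundary, possibly a solid torus.
\end{itemize}
We call $\tau$ \emph{fiber-reversing} if $(Y,\tau)$ is obtained by gluing blocks equivariantly. The first two blocks are the double branched covers of the elementary tangles from which arborescent links are assembled \cite{BS}. So Theorem \ref{main} concerns the case without folds.

If $A$ is a rational homology solid torus, let $\sL_A^\circ$ be the interior of its set of L-space filling slopes, and let $\sD_A$ be the set of rational slopes outside $\sL_A^\circ$. A fold is \emph{regular} if the slope of the fiber $S^1$ lies in $\sL^\circ_B$.

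\begin{theorem}\label{folds}
Let $\tau$ be a fiber-reversing involution of a closed graph manifold $Y$ with $b_1(Y)=0$, and suppose that every fold is regular. If $Y$ is not an L-space, then $(Y,\tau)$ admits a real taut foliation.
\end{theorem}

Examples at the end of the paper show that neither hypothesis on $\tau$ can be omitted. For links of singularities, however, regularity is not needed. N\'emethi proved that the link of a normal surface singularity is an L-space exactly when the singularity is rational \cite{Nemethi}, and we obtain the following.

\begin{corollary}\label{singularity}
Let $Y$ be the link of a non-rational normal surface singularity defined over $\bR$. If $b_1(Y)=0$ and $Y$ has a real point, then $Y$ admits a taut foliation that is real with respect to complex conjugation.
\end{corollary}

The slopes along which we glue come from \cite{HRRW,BC}. The new difficulty is that a slope does not suffice for equivariant gluing. A real foliation of a torus also has a direction of spiraling at each of the four fixed points, and these directions must agree as well. In Section \ref{tori} we single out two real foliations of each rational slope, which we call \emph{standard}. Our main tool says that both are always available.

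\begin{theorem}\label{extension}
Let $(A,\tau)$ be an irreducible rational homology solid torus with incompressible boundary, obtained by gluing blocks, and let $\alpha\in\sD_A$. Suppose that every fold is regular, or that $\alpha$ is the rational longitude. Then each of the two standard foliations of slope $\alpha$ on $\partial A$ extends to a real taut foliation of $A$.
\end{theorem}

The proof starts from the projective circle actions used by Jankins and Neumann \cite{JN}. It then adjusts the boundary by thickening leaves, an idea taken from Gabai \cite{Gabai2} and Boyer--Clay \cite{BC}.

\section{Real foliations of the torus}\label{tori}

For a connected manifold $X$ with an involution $\tau$, let $\pi(X,\tau)$ be the group of all lifts of $\mathrm{id}$ and $\tau$ to the universal cover. A \emph{real action} is an action of this group on $\bR$ in which precisely the elements of $\pi_1(X)$ preserve orientation.

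Suppose that $X=F\times S^1$, where $F$ is $P$ or a circle, and that $\tau$ is a product of reflections. Let $h$ be the class of the fiber. A real action in which $h$ acts freely has a \emph{suspension} $(\widetilde F\times\bR)/\pi_1(X)$, foliated by the images of the sets $\widetilde F\times\{x\}$. This is a real foliation of $X$ transverse to the fibers. Indeed, equivariant identifications with $X$ that preserve fibers and induce the identity on $\pi(X,\tau)$ exist locally over $F/\tau$. They can be patched by a partition of unity, since the increasing homeomorphisms of $\bR$ form a convex set.

Now let $T=\bR^2/\bZ^2$ with $\tau=-1$, so that $\pi(T,\tau)=\bZ^2\rtimes\langle\rho\rangle$ with $\rho^2=1$. Given a slope $\alpha$, choose a basis $\mu,\nu$ of $\bZ^2$ with $\mu$ representing $\alpha$. An action \emph{has slope $\alpha$} if $\mu$ has a fixed point and $\nu$ has none. We orient $\bR$ so that $\nu x>x$. A \emph{band} is a maximal open interval on which $\mu x-x$ has constant sign $+$, $-$ or $0$. The union of the bands is dense, and the group permutes the bands preserving their signs.

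\begin{definition}
An action of slope $\alpha$ is \emph{linear} if $\mu$ acts trivially. It is \emph{mixed} if it is not linear and bands of all three signs occur between any two bands. A real action is \emph{standard} if it is mixed and the fixed points of $\rho$ and $\nu\rho$ lie in bands of signs $\epsilon$ and $-\epsilon$, where $\epsilon\in\{+,-\}$. We call $\epsilon$ the \emph{type}.
\end{definition}

In a standard action, the fixed point of $\mu^k\nu^l\rho$ lies in a band of sign $(-1)^l\epsilon$. So being standard does not depend on the choices of $\mu$, $\nu$ and $\rho$, although the names of the two types do.

\begin{lemma}\label{torus}
Fix a slope $\alpha$.
\begin{itemize}
\item[(1)] Up to conjugacy there is one linear real action, one standard action of each type, and one mixed action of $\bZ^2$.
\item[(2)] The suspensions of such an action with respect to the primitive classes $h\ne\pm\mu$ are all isotopic. For real actions they are equivariantly isotopic.
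\end{itemize}
\end{lemma}

\begin{proof}
We treat standard actions; the other cases are the same but simpler. Let $W$ and $W'$ be the bands preserved by $\rho$ and $\nu\rho$. The bands between them form a countable order without endpoints in which each sign is dense. Given two actions of the same type, a back-and-forth argument matches these bands, preserving order and signs. On matched bands, choose an increasing conjugacy between the actions of $\mu$. On $W$ and $W'$, choose increasing conjugacies between the proper actions of the dihedral groups $\langle\mu,\rho\rangle$ and $\langle\mu,\nu\rho\rangle$. Extend by equivariance under $\langle\nu,\rho\rangle$. This gives an equivariant order isomorphism between dense subsets of $\bR$, which extends to a conjugacy.

For (2), note that each such $h$ acts freely. Let $\ell\colon\bZ^2\to\bR$ be the homomorphism with $\ell(h)=0$ and $\ell(\mu)=1$. The suspension is defined by the action
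\[
v(x,t)=(vx,\ t+\ell(v))\quad(v\in\bZ^2),\qquad \rho(x,t)=(\rho x,-t)
\]
on $\bR^2$, with leaves $x=\text{const}$. There is a continuous function $u\colon\bR\to\bR$ with
\[
u(\mu x)=u(x),\qquad u(\nu x)=u(x)+1,\qquad u(\rho x)=-u(x).
\]
To construct it, let $u$ rise from $0$ on $W$ to $\frac12$ on $W'$, varying only within one band of sign $0$, and extend equivariantly. If $\ell'$ corresponds to another class $h'$, then
\[
(x,t)\mapsto\bigl(x,\ t+(\ell'(\nu)-\ell(\nu))\,u(x)\bigr)
\]
intertwines the two actions and preserves leaves. It descends to an equivariant homeomorphism of $T$ inducing the identity on $\pi(T,\tau)$. Such a homeomorphism is equivariantly isotopic to the identity.
\end{proof}

We may therefore speak of linear, mixed and standard \emph{foliations}. A linear real foliation extends, by meridian disks, over a real solid torus whose meridian has the same slope.

\section{Foliating the blocks}

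Write $\pi_1(P\times S^1)=\langle g_1,g_2,g_3\mid g_1g_2g_3=1\rangle\times\langle h\rangle$. We label the slope of $g_i^qh^{-p}$ on $T_i$ by $p/q$, so that the fiber has slope $\infty$. The group $\pi(P\times S^1,\tau)$ is obtained by adjoining an involution $\rho$ that inverts $h$. In a junction $\rho$ inverts $g_1$ and $g_2$. In a fold $\rho g_1\rho=g_2^{-1}$, so $\tau$ takes each slope on $T_1$ to the slope on $T_2$ with the same label.

Let $M$ be obtained from $P\times S^1$, with either involution, by equivariantly filling some of the $T_i$ with solid tori. We require the filling slopes to be finite and non-integral, with one exception: in a fold with $T_1$ and $T_2$ unfilled, $T_3$ may be filled along an integer slope.

\begin{definition}
Let $(s_1,s_2,s_3)$ be a triple of rational numbers, with $s_i$ equal to the filling slope whenever $T_i$ is filled. The triple is \emph{admissible} if its sum is zero, or if the following holds after an overall change of sign that makes the sum positive. There are integers $m\ge1$ and $a_1,a_2,a_3$ with
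\[
a_1+a_2+a_3=1,\qquad s_i\le a_i/m\quad(i=1,2,3),
\]
where $s_i=a_i/m$ is allowed only if $T_i$ is unfilled and $\gcd(a_i,m)=1$. An admissible triple is \emph{symmetric} if $s_1=s_2$ and, when the sum is nonzero, one can take $a_1=a_2$.
\end{definition}

\begin{proposition}\label{horizontal}
Let $(s_1,s_2,s_3)$ be admissible, and symmetric in the case of a fold. Then $\pi(M,\tau)$ has a real action in which $h$ acts freely and each $T_i$ has slope $s_i$. The action is standard on each invariant component of $\partial M$ and mixed on the other components. If $T_3$ is unfilled, its type may be prescribed.
\end{proposition}

Suspending such an action and adding meridian disks gives a real foliation of $M$ transverse to the Seifert fibers.

\begin{proof}
We first construct an action with the correct slopes, and then modify it along finitely many orbits.

\emph{Step 1: a projective action.} If $\sum s_i=0$, let $h$ and $g_i$ act as the translations by $1$ and $s_i$, and let $\rho x=-x$.

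Otherwise we may assume that $\sum s_i>0$, replacing $h$ by $h^{-1}$ if necessary. The numbers $e_i=a_i-ms_i$ are nonnegative and have sum less than $1$. Hence there is a convex region of the hyperbolic plane bounded by lines $l_1,l_2,l_3$ such that, for $\{i,j,k\}=\{1,2,3\}$, the lines $l_j$ and $l_k$ meet at interior angle $\pi e_i$ if $e_i>0$ and are ultraparallel if $e_i=0$. Let $\sigma_i$ be the reflection in $l_i$. For a junction, put $\sigma=\sigma_3$. For a fold we have $e_1=e_2$, and we choose the region to be symmetric under a reflection $\sigma$ exchanging $l_1$ and $l_2$.

Lift isometries to the universal cover $\bR$ of the circle at infinity, and let $z$ be the positive generator of the deck group. For a suitable orientation of the circle, the products $\sigma_2\sigma_3$, $\sigma_3\sigma_1$, $\sigma_1\sigma_2$ have lifts $y_1,y_2,y_3$ with translation numbers $-e_1,-e_2,-e_3$. We have $y_1y_2y_3=z^{-1}$: this product is a power of $z$ that depends continuously on the region, and it can be evaluated by deforming the region to a very small triangle. Set
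\[
h=z^m,\qquad g_i=z^{a_i}y_i,
\]
and let $\rho$ be any lift of $\sigma$. Then $g_1g_2g_3=1$, and $\rho$ is an involution inverting $z$. The relations between $\rho$ and the $g_i$ hold on the circle. They hold on $\bR$ because their two sides have equal translation numbers.

The torus $T_i$ has slope $(a_i-e_i)/m=s_i$. If $e_i>0$ then $y_i$ is elliptic and $T_i$ is linear. This includes all filled tori, so we have an action of $\pi(M,\tau)$. If $M$ is closed we are done.

If $e_i=0$, call $T_i$ \emph{hyperbolic}. Since $\gcd(a_i,m)=1$, we may take $\mu=y_i^m$ and $\nu=zy_i^k$ for some $k$. The fixed points of $\mu$ are discrete, its bands alternate in sign, and both $\nu$ and $z$ move each band two places. Each orientation-reversing element $\rho'$ of the torus group covers a reflection in a line perpendicular to the axis of $y_i$, and so preserves a band. Then $\nu\rho'$ and $z\rho'$ preserve an adjacent band. Thus an invariant hyperbolic torus already has the opposite signs required of a standard action, and replacing $\rho$ by $z\rho$ exchanges these signs. None of its closed leaves is $\tau$-invariant.

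\emph{Step 2: signs on the linear tori.} Consider the resulting foliation of $M$, and orient its leaves coherently. The involution reverses their orientation. Each invariant linear component of $\partial M$ has exactly two invariant closed leaves. We claim that these two leaves can be given opposite signs, on each such component, so that:
\begin{itemize}
\item[$(*)$] if all boundary circles of a compact planar leaf are invariant, then both signs occur among them.
\end{itemize}

Let $\Sigma$ be such a leaf. It meets every component of $\partial M$, so all of these are invariant and linear. After filling them, $\Sigma$ extends to a sphere transverse to the fibers of a Seifert fibered space over $S^2$. This space cannot have three exceptional fibers, since a Seifert fibered space over a spherical triangle orbifold has nonzero Euler number. So some $s_i$ is an integer, and the corresponding $T_i$ is unfilled in $M$.

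The number of circles in $\Sigma\cap T_i$ is the degree $d$ of $\Sigma$ over the base. If $d\ge2$, then $\partial\Sigma$ contains both invariant leaves of $T_i$, and $(*)$ holds for any choice of signs. If $d=1$, all three slopes are integers and $M$ is an unfilled junction. The action is by translations, since an integer slope in the other construction has $e_i=0$. The leaves are then copies of $P$, exactly two of them are invariant, and we give opposite signs to their circles on $T_1$ and $T_3$. This proves the claim. Note that reversing all signs preserves $(*)$.

\emph{Step 3: bundles over leaves.} Choose a finite $\tau$-invariant set $C$ of closed leaves of $\partial M$ that contains all invariant closed leaves, all closed leaves of hyperbolic tori, and at least one leaf in each component of $\partial M$. Let $\Lambda$ be the union of the leaves of $M$ that meet $C$, regarded as an abstract surface. Enlarge $C$ to include the entire boundary of each compact component of $\Lambda$.

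Choose a closed $1$-form $\eta$ on $\Lambda$ with $\tau^*\eta=\eta$ that vanishes near $\partial\Lambda$, is not exact on any compact component of positive genus, and is zero on all other components. This is possible because an orientation-reversing involution of a closed surface of genus $g$ fixes a $g$-dimensional subspace of $H^1$. If $d\omega+\eta\wedge\omega=0$, then the equation
\[
dy+y\,\eta=\omega
\]
defines a flat $\bR$-bundle $E(\omega)$ over $\Lambda$. Its holonomy around a boundary circle $\gamma$ is translation by the period $\int_\gamma\omega$. The obstruction to realizing given periods lies in the second cohomology, with coefficients twisted by $\eta$, of the surface obtained by capping off the boundary circles. This group vanishes for noncompact components and for components on which $\eta$ is not exact. So the periods may be chosen freely, provided that they sum to zero on each compact planar component.

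No leaf is a disk, since $\partial M$ is incompressible. Hence there is a form $\omega_1$ whose periods are nonzero on $C$ and zero on all other boundary circles. There is also a form $\omega_0$ whose periods vanish outside $C$, agree on $\gamma$ and $\tau\gamma$, and have the signs from Step~2 on invariant circles. Indeed, by $(*)$, a compact planar component with an invariant circle has either circles of both signs or an exchanged pair of circles whose common period is free. Replacing $\omega_0$ by $\frac12(\omega_0-\tau^*\omega_0)$ leaves its periods unchanged and makes $E(\omega_0)$ invariant under $(p,y)\mapsto(\tau p,-y)$.

\emph{Step 4: thickening.} We foliate $\Lambda\times[-1,1]$ as follows. Place $E(\omega_0)$ symmetrically in $\Lambda\times(-\frac12,\frac12)$. Take a Cantor set in $[\frac12,1]$ containing both endpoints, and use product leaves at its points. In its gaps place copies of $E(\omega_1)$, $E(-\omega_1)$ and the trivial bundle, so that all three occur between any two gaps. Extend to $\Lambda\times[-1,-\frac12]$ by the involution $(p,y)\mapsto(\tau p,-y)$.

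The leaves in $\Lambda$ correspond to finitely many orbits of $\pi(M,\tau)$ in $\bR$. Blow up these orbits in the sense of Denjoy, letting the stabilizer of each inserted interval act by the holonomy of the equivariant bundle just constructed. This is a real action of $\pi(M,\tau)$ with the same slopes, in which $h$ still acts freely.

Fix a component of $\partial M$. The points of the original line corresponding to its leaves in $C$ form a discrete set, unbounded in both directions. Each complementary interval gives one band of the new action. In the hyperbolic case this is because $\mu$ has no fixed point there, and in the linear case it is because circles outside $C$ have trivial holonomy. Each interval inserted over $C$ consists of a central band with a Cantor set on either side, among whose gaps all three signs are dense. So the new action is mixed.

On an invariant hyperbolic torus, the fixed points of the reflections lie in the bands described in Step~1. On an invariant linear torus they lie in central bands, with the signs chosen in Step~2. In both cases the action is standard. The type on $T_3$ can be changed by replacing $\rho$ with $z\rho$ in the first case, and by reversing all signs in the second.
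\end{proof}

We also need foliations with vertical leaves.

\begin{proposition}\label{vertical}
Suppose that one boundary torus of a junction carries a standard foliation of slope $\infty$, and another carries a linear or standard foliation of finite slope. These extend to a real foliation of the junction that is standard of slope $\infty$ on the remaining torus, and all of whose leaves meet the boundary.
\end{proposition}

\begin{proof}
Present the first foliation on $T$ as a suspension with respect to $\nu$, with coordinates $(x,t)$ as in Lemma \ref{torus}. On the band preserved by $\rho$, choose a coordinate $c\in\bR$ with $\mu c=c+1$ and $\rho c=-c$. The corresponding open annulus $R\subset T$ has coordinates $r=t-c\in\bR$ and $c\in\bR/\bZ$. Its leaves are the lines $c=\text{const}$, and $\tau$ negates both coordinates.

Give $T\times[0,1]$ the product foliation, and write $R\times[0,1]=S\times S^1$, where $S=\bR\times[0,1]$. Let $D\subset S$ be a small open disk centered at $(0,\frac12)$. Deleting $D\times S^1$ leaves a junction with fiber $\mu$. By Lemma \ref{torus}, we may take the second given foliation, on $\partial D\times S^1$, to be transverse to the circles. Choose $r_0>1$ and an equivariant retraction $S\setminus D\to\partial D$ that sends $\bR\times\{0\}$ and $\{|r|\ge r_0\}$ to the lowest point of $\partial D$. Replace the product foliation over $S\setminus D$ by the pullback of the foliation on $\partial D\times S^1$. This gives a real foliation of the junction, unchanged on $T\times\{0\}$, whose leaves all meet the boundary.

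It remains to examine $T\times\{1\}$. For $r\ge0$, the new leaves in $R$ are graphs $r\mapsto\phi_r(c)$. Here $\phi_r$ is a path of lifted circle homeomorphisms with $\phi_0=\mathrm{id}$ and $\phi_r=\phi$ for $r\ge r_0$. Let $\beta(r)$ vanish for $r\le r_0$, equal $1$ for large $r$, and have very small derivative. Then
\[
(r,c)\mapsto\bigl(r',\phi_{r'}(c)\bigr),\qquad r'=r+\beta(r)\,(c-\phi(c)),
\]
extended by symmetry to $r\le0$, is an equivariant homeomorphism of $R$ taking old leaves to new ones. Near the ends of $R$ it preserves $t=r+c$ and moves $r$ a bounded distance. It therefore extends by the identity to $T$, and the new foliation is standard of slope $\infty$.
\end{proof}

\section{The main theorem}

{\bf Reduced decompositions.} A graph manifold that is a rational homology sphere or solid torus can be cut along tori into solid tori and copies of $P\times S^1$, arranged in a tree. (The twisted circle bundle over a M\"obius band is refibered over the disk with two cone points.) Since $-1$ commutes with every linear gluing map, the manifold has a fiber-reversing involution without folds. In the closed case this gives the arborescent link mentioned in the introduction.

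Now take a decomposition into blocks as in Theorem \ref{folds} or \ref{extension}. It can be simplified in three ways.
\begin{itemize}
\item A junction with a real solid torus attached along an integer slope is an equivariant product $T\times[0,1]$, and can be deleted.
\item A real solid torus attached to a junction along $\infty$ exhibits an equivariant connected sum of two manifolds with fewer blocks. One summand is $S^3$, whose involution is standard by \cite{Waldhausen}, and it can be deleted.
\item A fold whose wing is a solid torus of integer slope is a real solid torus.
\end{itemize}
We assume from now on that none of these simplifications applies.

The rational longitude of a wing is finite, since otherwise $b_1$ would be too large. A real solid torus attached to a fold has finite slope, since otherwise $Y=B(\infty)\#B(\infty)$, and primeness gives the L-space $S^3$. If that slope is an integer, the wing is not a solid torus, since $Y$ is not a lens space. Thus each copy of $P\times S^1$, together with its adjacent solid tori, is a manifold $M$ as in Section 3.

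A \emph{branch} is the submanifold on one side of an invariant torus of the decomposition. In the setting of Theorem \ref{extension} we use only $A$ and the branches not containing $\partial A$. Every branch other than a real solid torus is irreducible with incompressible boundary.

{\bf Choosing slopes.} By \cite[Theorem 1.6]{RR}, the set $\sD_A$ consists of the rational points of a connected subset of the circle of slopes. It contains the rational longitude, and for a solid torus it contains nothing else. The same is true of the twisted $I$-bundle $N$ over the Klein bottle. Gluing $N$ to $A$ so that its rational longitude goes to $\alpha$ gives a non-L-space exactly when $\alpha\in\sD_A$ \cite[Proposition 7.9]{RR}.

\begin{lemma}\label{slopes}
Consider the copy of $P\times S^1$ in a junction or regular fold, and let $A_i$ be the manifold attached to $T_i$. Suppose either that $A_1,A_2,A_3$ complete it to the non-L-space $Y$, or that $A_1,A_2$ complete it to a branch $A$ and that a slope $s_3\in\sD_A$ is given. Then there are slopes $s_i\in\sD_{A_i}$ such that one of the following holds:
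\begin{itemize}
\item[(H)] $(s_1,s_2,s_3)$ is admissible, and symmetric in the case of a fold;
\item[(V)] the block is a junction and exactly two of the $s_i$ equal $\infty$.
\end{itemize}
If $s_3$ is the rational longitude of the branch $A$, then $s_1$ and $s_2$ may be taken to be rational longitudes, and regularity is not needed.
\end{lemma}

\begin{proof}
The rational longitudes $\lambda_1,\lambda_2$ of $A_1,A_2$ are not both $\infty$, by the assumption on $b_1$. The rational longitude of $A_1\cup A_2\cup(P\times S^1)$ is $-\lambda_1-\lambda_2$ if both are finite, and is $\infty$ otherwise. This proves the last assertion. For any other $s_3\in\sD_A$, attach $A_3=N$ along $s_3$. In all remaining cases, then, we have a closed irreducible non-L-space with $b_1=0$.

If $M\cong T^2\times I$, then \cite[Theorem 4(1)]{HRRW} gives a slope lying in both $\sD_{A_1}$ and $\sD_{A_2}$. It is finite by regularity, and yields a triple with sum zero.

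If $M$ is any other manifold with boundary, \cite[Proposition 9]{HRRW} gives slopes $s_i\in\sD_{A_i}$ that are NLS detected on $M$. By \cite[Theorem 8.1]{BC} and the description of vertical slopes in that paper, there are two possibilities. Either at least two of the $s_i$ equal $\infty$, or all are finite and there are lifted circle homeomorphisms with product $1$ and translation numbers $s_i$, conjugate to translations for the filled tori. If $M$ is closed, such homeomorphisms exist by \cite{LS}.

In the finite case we apply the criterion of \cite{EHN,JN,Naimi}, as collected in \cite[Appendix A]{BC}. When $\sum s_i>0$, it says that either $\sum\lceil s_i\rceil=1$, or else $\sum\lfloor s_i\rfloor=-1$ and the fractional parts of the $s_i$ are bounded by a permutation of
\[
\Bigl(\frac am,\ \frac{m-a}m,\ \frac1m\Bigr),\qquad 0<a<m,\quad\gcd(a,m)=1,
\]
with strict inequality for filled tori. Both alternatives give an admissible triple, the first with $m=1$. The case $\sum s_i<0$ follows by changing signs.

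For a junction it remains only to treat the case $s_1=s_2=s_3=\infty$. Here we replace $s_1$ or $s_2$ by a finite rational longitude to obtain (V).

For a regular fold, $s_1$ and $s_2$ are finite, so the triple is admissible, and we must make it symmetric. By symmetry we may assume that $\sum s_i\ge0$ and $s_1\le s_2$. Since $\infty\notin\sD_B$, every rational number in $[s_1,s_2]$ lies in $\sD_B$. If $2s_1+s_3\le0$, this interval contains $-s_3/2$, and we use the triple $(-s_3/2,-s_3/2,s_3)$. Otherwise we use $(s_1,s_1,s_3)$, with the same $m$ and with numerators $(a,a,1-2a)$, where $a=\min(a_1,a_2)$. Since $1-2a\ge a_3$, the required inequalities hold, and any equality among them comes from an equality for the original triple.
\end{proof}

{\bf The proof of Theorem \ref{extension}.} We treat manifolds without folds first and then the general case, inducting each time on the number of blocks. Apply Lemma \ref{slopes} to the block with $T_3=\partial A$, taking $s_3=\alpha$. In case (H) use Proposition \ref{horizontal}, and in case (V) use Proposition \ref{vertical}. We obtain a real foliation of $P\times S^1$ that restricts to the prescribed standard foliation on $T_3$.

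For $i=1,2$, if $A_i$ is a solid torus, the foliation on $T_i$ is linear and extends by meridian disks. If $A_i$ is any other branch, the foliation on $T_i$ is standard of slope $s_i$, and it extends by induction whatever its type. If $A_1$ is a wing with incompressible boundary, the foliation on $T_1$ is mixed. Give $A_1$ an auxiliary fiber-reversing involution without folds. The case already proved and Lemma \ref{torus} show that the mixed foliation extends over $A_1$. We then use its image under $\tau$ on $A_2$.

The blocks form a tree, so coorientations can be matched, and the result is real. Every leaf meets one of the tori along which we have glued. The foliation on each of these tori is a suspension, so each of its leaves meets a closed transversal. Hence the foliation is taut.
\hfill$\Box$

{\bf The proofs of Theorems \ref{main} and \ref{folds}.} It suffices to prove the latter. Since $Y$ is not a lens space, it contains a junction or a fold. Apply Lemma \ref{slopes} there, foliate $P\times S^1$ by Proposition \ref{horizontal} or \ref{vertical}, and extend over $A_1$, $A_2$ and $A_3$ as in the preceding proof, using Theorem \ref{extension}.
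\hfill$\Box$

{\bf The proof of Theorem \ref{equivalence}.} Here $Y$ is a graph manifold with $b_1(Y)=0$, and $G(L)=\pi(Y,\tau)$. Theorem \ref{main} gives (i) $\Rightarrow$ (ii), and the converse is part of \cite[Theorem 2]{HRRW}. An action as in (iii) is nontrivial on $\pi_1(Y)$, since a single reflection has a fixed point. So $\pi_1(Y)$ is left-orderable by \cite[Theorem 1.1]{BRW}, and (i) follows from \cite[Theorem 2]{HRRW}.

Now assume (i). Call a pair $(A,\alpha)$, with $A$ a branch, \emph{good} if both standard actions of slope $\alpha$ extend to real actions of $\pi(A,\tau)$. A real solid torus with its meridian also counts as good, using the linear action. Suppose that $A$ is formed from a junction and branches $A_1,A_2$, and that $(A_1,s_1)$ and $(A_2,s_2)$ are good. We claim:
\begin{itemize}
\item[(a)] if $(s_1,s_2,s_3)$ is admissible, then $(A,s_3)$ is good;
\item[(b)] if $s_1=\infty$ and $s_2$ is finite, then $(A,\infty)$ is good.
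\end{itemize}

Statement (a) follows from Proposition \ref{horizontal}, Lemma \ref{torus} and van Kampen's theorem. For (b), write the group of the junction as
\[
\langle h,\rho_1,\rho_2,\rho_3\mid\rho_i^2=(h\rho_i)^2=1\rangle,
\]
where the group of $T_i$ is $\langle h,\rho_j,\rho_k\rangle$. Start with a standard action of $\langle h,\rho_1,\rho_2\rangle$ of slope $\infty$, and let $W$ be the band preserved by $\rho_1$. The group $\pi(A_2,\tau)=\pi_1(A_2)\rtimes\langle\rho_1\rangle$ has a real action in which $h$ acts freely. Place a copy of this action on $W$, agreeing with the given action of $\langle h,\rho_1\rangle$. On each band of nonzero sign to the right of $W$, place a copy of its restriction to $\pi_1(A_2)$, agreeing with the given action of $h$. Let $\pi_1(A_2)$ fix the fixed points of $h$, and define its action to the left of $W$ by conjugating with $\rho_1$.

This is an action of $\pi(A_2,\tau)$ on the whole line, and in particular it defines $\rho_3$. Since $\rho_3$ agrees with $\rho_1$ on the fixed set of $h$, the action of $\langle h,\rho_2,\rho_3\rangle$ is standard of slope $\infty$. It extends to $\pi(A_1,\tau)$, which proves (b).

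By (a), (b) and induction, every branch is good at its rational longitude. Suppose that all pairs $(A,\alpha)$ with $\alpha\in\sD_A$ are good. If $Y$ has only one junction, Lemma \ref{slopes} and Proposition \ref{horizontal} give (iii) directly. Otherwise cut $Y$ along a torus between two junctions. By \cite[Theorem 4(1)]{HRRW}, some slope is good for both sides, and amalgamating the two actions gives (iii).

If some such pair is not good, take one with the fewest blocks. By (a) and (b), Lemma \ref{slopes} must give $s_1=s_2=\infty$, and both $(A_1,\infty)$ and $(A_2,\infty)$ are good. Let $A_3$ be the third branch at this junction. If its rational longitude is finite, apply (b) to $A_1$ and $A_3$. If its rational longitude is $\infty$, then that of $A_1$ is finite, and we apply (b) with their roles exchanged. In both cases the slope $\infty$ is good on each side of $T_2$, and (iii) follows.
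\hfill$\Box$

{\bf The proof of Corollary \ref{singularity}.} Take a good resolution defined over $\bR$ in which conjugate exceptional curves are equal or disjoint. Its graph $\Gamma$ is a negative definite tree of rational curves. The invariant curves form a subtree, and each has a real point because $Y$ does. So conjugation is fiber-reversing. At an invariant vertex $v$, the branches of $\Gamma$ attached in one hemisphere, together with the circle bundle over a disk containing their attaching points, form the wing of a fold. By \cite{Nemethi}, $Y$ is not an L-space. If every fold of the reduced decomposition is regular, Theorem \ref{folds} applies.

Suppose instead that the wing $B$ at $v$ has $\infty\in\sD_B$. Let $\Gamma_j$ be its branches, and $B_j\subset B$ the corresponding submanifolds. A slope lies in $\sL^\circ$ exactly when the core of the filling is Floer simple \cite{RR}, and connected sums of Floer simple knots are Floer simple. Hence $\infty\in\sD_{B_j}$ for some $j$.

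We claim that $\Gamma_j\cup\{v\}$ is not rational for any weight on $v$. Suppose that it is, and let $w\in\Gamma_j$ be the neighbor of $v$. By Laufer's criterion \cite{Laufer}, $\Gamma_j$ is rational and its fundamental cycle has multiplicity one at $w$. Attaching a vertex of weight $-n$ to $w$ gives a rational graph for large $n$. Lowering the weight of $w$ by one gives a rational graph whose fundamental cycle has multiplicity one at $w$ and pairs negatively with it. By the same criterion, this graph stays rational when a chain of $n-1$ vertices of weight $-2$ is attached at $w$. These graphs, and $\Gamma_j$ itself, describe L-space fillings of $B_j$ at $\infty$ and at integer slopes tending to $\infty$ from both sides. So $\infty\in\sL^\circ_{B_j}$, a contradiction.

Let $\lambda$ be the rational longitude of $B$, and $t$ that of the complement $A_3$ of the fold. Both are finite, since subgraphs of $\Gamma$ are definite. The filling $B(-t/2)$ is described by a graph consisting of $v$, the branches $\Gamma_j$, and at most one further negative definite chain. Its Euler number at $v$, computed using the rational longitudes of these branches, is $\pm(\lambda+t/2)$. This is half the corresponding number for $\Gamma$, so the graph is negative definite. It is not rational by the claim, and \cite{Nemethi} gives $-t/2\in\sD_B$.

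Apply Proposition \ref{horizontal} to the triple $(-t/2,-t/2,t)$. The foliation extends over the wings as before. It extends over $A_3$ by meridian disks if $A_3$ is a solid torus, and by the longitude case of Theorem \ref{extension} otherwise.
\hfill$\Box$

{\bf Other involutions.} The statement of Theorem \ref{main} for arbitrary involutions is false. Let $\tau$ be the covering involution of $Y=\Sigma(2,3,7)$ over the $(3,7)$ torus knot, and suppose that it preserves a taut foliation. The foliation is isotopic to a horizontal one \cite{Br1}, so the leaf space of its universal cover is a line on which the fiber $h$ acts freely. Since $\tau$ belongs to the circle action, it has a lift whose square is $h$. This lift preserves the orientation of the line, and hence so does all of $\pi(Y,\tau)$. But this group is generated by elements of order two, so it acts trivially, a contradiction.

Regularity is also needed in Theorem \ref{folds}. Let $B$ be the exterior of the right-handed trefoil $K$. The exterior of $K\#K$ is a fold with wing $B$ whose fiber is the meridian $\mu$. Its involution extends over the $3$-surgery $Y=B\cup_TB$, exchanging the two sides, reversing $\mu$, and acting trivially on $H_1(T)/\mu$. In surgery coordinates $\sD_B=\{r\le1\}\cup\{\mu\}$, and the gluing is $r\mapsto3-r$. So $\mu$ is the only slope lying in both copies of $\sD_B$, and $Y$ is not an L-space by \cite[Theorem 7]{HRRW}.

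By \cite{BNR,BC}, every coorientable taut foliation of this manifold is isotopic to one that has slope $\mu$ on $T$ and is horizontal in both pieces. Its leaf space is a line \cite{Br2}, on which every class in $\pi_1(T)\setminus\langle\mu\rangle$ acts freely, in a direction determined by its image in $H_1(T)/\mu$. If $\tau$ preserves the foliation, it preserves these directions and hence the coorientation. So $(Y,\tau)$ has no real taut foliation.

{\bf Closing remarks.} We have not classified the involutions outside Theorem \ref{folds} and Corollary \ref{singularity} that admit real taut foliations, and we make no claim when $b_1>0$. The examples above show that such a classification cannot depend on $\HFhat(Y)$ alone. It would be interesting to know how much of it is detected by the real Heegaard Floer homology of Guth and Manolescu \cite{GM}.

\begin{thebibliography}{HRRW20}

\bibitem[BC15]{BC2} S.~Boyer and A.~Clay, \emph{Slope detection, foliations in graph manifolds, and L-spaces}, arXiv:1510.02378.

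\bibitem[BC17]{BC} S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017); arXiv:1401.7726.

\bibitem[BGW13]{BGW} S.~Boyer, C.~McA. Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

\bibitem[BNR97]{BNR} M.~Brittenham, R.~Naimi and R.~Roberts, \emph{Graph manifolds and taut foliations}, J. Differential Geom. \textbf{45} (1997).

\bibitem[Bow16]{Bowden} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[Bri93]{Br1} M.~Brittenham, \emph{Essential laminations in Seifert-fibered spaces}, Topology \textbf{32} (1993).

\bibitem[Bri02]{Br2} M.~Brittenham, \emph{Tautly foliated 3-manifolds with no $\mathbf R$-covered foliations}, Foliations: geometry and dynamics (Warsaw, 2000), World Scientific, 2002; arXiv:math/0011130.

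\bibitem[BRW05]{BRW} S.~Boyer, D.~Rolfsen and B.~Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem[BS]{BS} F.~Bonahon and L.~Siebenmann, \emph{New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, monograph.

\bibitem[Cal01]{Calegari} D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem[EHN81]{EHN} D.~Eisenbud, U.~Hirsch and W.~Neumann, \emph{Transverse foliations of Seifert bundles and self-homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem[Gab83]{Gabai1} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).

\bibitem[Gab92]{Gabai2} D.~Gabai, \emph{Taut foliations of 3-manifolds and suspensions of $S^1$}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem[GM25]{GM} G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, preprint, 2025.

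\bibitem[HRRW20]{HRRW} J.~Hanselman, J.~Rasmussen, S.~D. Rasmussen and L.~Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. \textbf{156} (2020); arXiv:1508.05911.

\bibitem[JN85]{JN} M.~Jankins and W.~Neumann, \emph{Rotation numbers of products of circle homeomorphisms}, Math. Ann. \textbf{271} (1985).

\bibitem[KR17]{KR} W.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017).

\bibitem[Lau72]{Laufer} H.~Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972).

\bibitem[LS07]{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact 3-manifolds, III}, J. Symplectic Geom. \textbf{5} (2007).

\bibitem[Nai94]{Naimi} R.~Naimi, \emph{Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. \textbf{69} (1994).

\bibitem[N\'em17]{Nemethi} A.~N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. \textbf{210} (2017).

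\bibitem[OSz04]{OSz} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[\"OS15]{OS} F.~\"Ozt\"urk and N.~Salepci, \emph{Real open books and real contact structures}, Adv. Geom. \textbf{15} (2015).

\bibitem[Ras17]{R} S.~D. Rasmussen, \emph{L-space intervals for graph manifolds and cables}, Compos. Math. \textbf{153} (2017); arXiv:1511.04413.

\bibitem[RR17]{RR} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017); arXiv:1508.05900.

\bibitem[Wal69]{Waldhausen} F.~Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology \textbf{8} (1969).

\bibitem[Xie26]{Xie} Y.~Xie, \emph{The Euler classes of taut foliations on graph manifolds}, arXiv:2609.39875.

\end{thebibliography}

\end{document}
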